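# A short proof of removal of the figure eight singularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bottman proved that the singularity of a figure eight bubble is removable when the composition of the two Lagrangian correspondences is cleanly immersed. His proof uses width-independent elliptic estimates and a Gromov compactness theorem for shrinking strips. We give a short proof that uses neither. Its only input from the theory of pseudoholomorphic curves is the textbook mean value inequality on discs and half-discs. The proof also gives a uniform rate of convergence, and it applies to tame almost complex structures and to any number of parallel seams.

## 1. Introduction

### The theorem

For $j=0,1,2$, let $(M_j,\omega_j)$ be a closed symplectic manifold with an $\omega_j$-tame almost complex structure $J_j$ and the metric $|v|^2=\omega_j(v,J_jv)$. Let $L_{01}\subset M_0^-\times M_1$ and $L_{12}\subset M_1^-\times M_2$ be compact Lagrangian submanifolds. Put

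$$L=\{(x_0,x_1,x_2):(x_0,x_1)\in L_{01},\ (x_1,x_2)\in L_{12}\},\qquad \operatorname{pr}(x_0,x_1,x_2)=(x_0,x_2).$$

We assume throughout that the composition is *cleanly immersed*, which means the following.

- $L_{01}\times L_{12}$ is transverse to $M_0\times\Delta_{M_1}\times M_2$. Then $L$ is a compact manifold and $\operatorname{pr}:L\to M_0\times M_2$ is an immersion [WW1, Lemma 2.0.5].
- Any two local branches $S,S'$ of this immersion intersect cleanly: $S\cap S'$ is a submanifold, and $T(S\cap S')=TS\cap TS'$.

Write $z=s+it$. The *seams* $t=\pm\frac12$ divide $\mathbb C$ into three *patches*

$$\Sigma_0=\{t\le-\tfrac12\},\qquad \Sigma_1=\{|t|\le\tfrac12\},\qquad \Sigma_2=\{t\ge\tfrac12\}.$$

**Theorem.** *There is $\alpha>0$, depending only on the data above, with the following property. Let $w_j:\Sigma_j\cap\{|z|>R_0\}\to M_j$ be smooth $J_j$-holomorphic maps such that*

$$(w_0,w_1)\in L_{01}\ \text{ on } t=-\tfrac12,\qquad (w_1,w_2)\in L_{12}\ \text{ on } t=\tfrac12,\qquad \sum_j\int w_j^*\omega_j<\infty .$$

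*Then there are points $(p_0,p_1^-,p_2)$ and $(p_0,p_1^+,p_2)$ of $L$ such that*

$$\begin{aligned}
\operatorname{dist}(w_j(z),p_j)&=O(|z|^{-\alpha}) &&\text{as } z\to\infty \text{ in }\Sigma_j,\quad j=0,2,\\
\operatorname{dist}(w_1(z),p_1^\pm)&=O(|z|^{-\alpha}) &&\text{as } s\to\pm\infty \text{ in }\Sigma_1 .
\end{aligned}$$

*In particular, $p_1^-=p_1^+$ if $\operatorname{pr}$ is an embedding.*

The inversion $z\mapsto-1/z$ turns an inverted figure eight bubble in the sense of [B, Definition 2.1] into such a triple. So the Theorem contains the Removal of Singularity Theorem [B, Theorem 2.2] in full.

### Previous work

Wehrheim and Woodward [WW2] predicted figure eight bubbles and conjectured that their singularity is removable. Bottman [B] proved this for compatible $J_j$. His is the only proof I know of. It has three stages.

1. Higher-order elliptic estimates, uniform in the width of a strip and allowing nonstandard complex structures on the domain, are proved in [B, §3].
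2. These estimates yield the compactness theorem of Bottman and Wehrheim [BW]. A bubbling argument based on that theorem shows that loops around the singularity have short images [B, §2.1].
3. A quilted isoperimetric inequality, proved by extending quilts over solid cylinders, gives decay of the energy and then convergence [B, §2.2].

### What is new

The main contribution is the proof. The difficulty is that the mean value inequality cannot be applied on discs that cross both seams. By itself it bounds the length of the image of a loop of radius $r$ only by a quantity that may grow with $r$.

We therefore apply the isoperimetric inequality not only to loops around the singularity, but also to loops centred at every distant point of the middle strip. If these loops are short up to some size, the energy inside them decays like a power of the radius. This improves the mean value inequality enough to show that loops eight times larger are short, *with the same constant*. This induction (Proposition 5) replaces stages 1 and 2. The extension argument of stage 3 is replaced by an explicit formula for the action (Lemma 2).

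The pointwise rate, the tame case and the extension to more seams (§6) are not stated in [B]. I do not reprove the $C^k$ strip-shrinking theorem [B, Theorem 3.1], which has other uses but is not needed here.

Several ingredients are borrowed. The isoperimetric method for removing singularities goes back to Gromov (see [MS, §§4.4–4.5]) and is also used in [B]. Folding a cycle of correspondences into a pair of Lagrangians comes from [WW1]. Lemma 2 is a version of Poźniak's isoperimetric inequality for clean intersections ([P, Lemma 3.4.5], see also [S, Proposition 3.7]), and we prove it below. Passing from energy decay to control of oscillation is the idea of Morrey's Dirichlet growth theorem.

### Two standard facts

**Relative Poincaré lemma** [C, §6.3]. If a closed form of positive degree pulls back to zero on a compact submanifold $K$, then near $K$ it has a primitive that vanishes at every point of $K$.

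**Mean value inequality** [MS, Lemma 4.3.1]. Let $(X,J)$ be a closed almost complex manifold with a Riemannian metric, and let $Y\subset X$ be a closed totally real submanifold of half the dimension. There are $\eta,C>0$ with the following property. Let $u:U\to X$ be $J$-holomorphic, where $U$ is either the disc $\{|\zeta|<r\}$ or the half-disc $\{|\zeta|<r,\ \operatorname{Im}\zeta\ge0\}$. In the second case assume $u(U\cap\mathbb R)\subset Y$. If $\int_U|du|^2<\eta$, then

$$|du(\zeta)|^2\le Cr^{-2}\int_U|du|^2\qquad\text{for }\zeta\in U,\ |\zeta|<r/2 .$$

## 2. The action of a short path

Let

$$P=M_0\times M_1\times M_1\times M_2,\qquad \Omega=\omega_0\oplus(-\omega_1)\oplus(-\omega_1)\oplus\omega_2 ,$$

with the product metric. Let $\sigma$ be the symplectic involution that exchanges the two middle factors. Then $\Lambda=L_{01}\times L_{12}$ and $\Lambda'=\sigma\Lambda$ are Lagrangian in $P$. Their intersection is

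$$K=\{(x_0,x_-,x_+,x_2):(x_0,x_-,x_2)\in L\text{ and }(x_0,x_+,x_2)\in L\}.$$

By a *path* we mean a smooth map $\gamma:[0,1]\to P$ with $\gamma(0)\in\Lambda$ and $\gamma(1)\in\Lambda'$. We write $|\gamma|$ for its length.

**Lemma 1.** *$K$ is a submanifold, and there is a constant $C$ such that every sufficiently short path $\gamma$ lies within distance $C|\gamma|$ of a point of $K$.*

*Proof.* We first check that $\Lambda$ and $\Lambda'$ intersect cleanly. Fix $q=(q_0,q_-,q_+,q_2)\in K$. Near $(q_0,q_\pm,q_2)$, the manifold $L$ is the graph of a smooth map $g_\pm:S_\pm\to M_1$ over a local branch $S_\pm\subset M_0\times M_2$. So near $q$, the set $K$ is the graph of $(g_-,g_+)$ over the submanifold $S_-\cap S_+$.

Suppose $\xi=(\xi_0,\xi_-,\xi_+,\xi_2)\in T_q\Lambda\cap T_q\Lambda'$. By transversality, both vectors $(\xi_0,\xi_\pm,\xi_2)$ are tangent to $L$. Hence $(\xi_0,\xi_2)\in TS_-\cap TS_+=T(S_-\cap S_+)$ and $\xi_\pm=dg_\pm(\xi_0,\xi_2)$. Thus $\xi\in T_qK$.

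Now write $\Lambda'=F^{-1}(0)$ near $q$, with $F$ a submersion. Choose coordinates $(y,v)$ on $\Lambda$ in which $K=\{v=0\}$. By cleanness, $\partial_vF(q)$ is injective. Since $F(y,0)=0$, we have $|v|\le C|F(y,v)|$ near $q$. Therefore

$$\operatorname{dist}(x,K)\le C\operatorname{dist}(x,\Lambda')$$

for $x\in\Lambda$ near $q$. By compactness, this holds with one constant for all $x\in\Lambda$ sufficiently close to $\Lambda'$. Apply it to $x=\gamma(0)$. ∎

**Lemma 2.** *There are $\delta>0$, $c\ge1$ and a real function $\mathcal A$ on the paths of length less than $\delta$ such that:*

*(a) $|\mathcal A(\gamma)|\le c|\gamma|^2$.*

*(b) For a smooth family $\gamma_r(\tau)$ of such paths, $\frac{d}{dr}\mathcal A(\gamma_r)=\int_0^1\Omega(\partial_r\gamma_r,\partial_\tau\gamma_r)\,d\tau$.*

*(c) $\mathcal A(\gamma)=0$ if $\gamma(1-\tau)=\sigma\gamma(\tau)$ for all $\tau$.*

*Proof.* The form $\Omega$ pulls back to zero on $K\subset\Lambda$. So $\Omega=d\lambda$ near $K$, where $\lambda$ vanishes at every point of $K$. Since $\sigma K=K$, we may average and assume $\sigma^*\lambda=\lambda$.

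The pullback of $\lambda$ to the Lagrangian $\Lambda$ is closed. By the relative Poincaré lemma again, it equals $df$ near $K$, with $f|_K=0$. As $\lambda$, $f$ and $df$ all vanish at the points of $K$, we have

$$|\lambda_x|\le C\operatorname{dist}(x,K),\qquad |f(x)|\le C\operatorname{dist}(x,K)^2$$

near $K$. By Lemma 1, for small $\delta$ we can define

$$\mathcal A(\gamma)=\int_0^1\gamma^*\lambda+f(\gamma(0))-f(\sigma\gamma(1)),$$

and (a) holds. For (b), use the identity

$$\frac d{dr}\int_0^1\gamma_r^*\lambda=\int_0^1\Omega(\partial_r\gamma_r,\partial_\tau\gamma_r)\,d\tau+\Big[\lambda(\partial_r\gamma_r)\Big]_{\tau=0}^{\tau=1}.$$

The boundary terms cancel against the derivatives of the two $f$-terms, because $df=\lambda|_\Lambda$ and $\sigma^*\lambda=\lambda$.

In case (c), the two $f$-terms cancel each other. The integral vanishes because it is unchanged by $\sigma$ and changes sign when the path is reversed. ∎

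From now on, $\alpha=1/(4\pi c)$. Note that $0<\alpha<1$.

## 3. Short loops give energy decay

Fix maps $w_j$ as in the Theorem, and put $\rho=|\partial_sw_j|$ in the interior of $\Sigma_j$. Then $dw_j$ multiplies all lengths by $\rho$, and $w_j^*\omega_j=\rho^2\,ds\wedge dt$. Write $E(U)=\int_U\rho^2$. Pointwise statements about $\rho$ refer to points off the seams. The seams do not affect any integral below.

For $a\in\mathbb R$ and $r\ge0$, the *stadium* $D(a,r)$ is the set of points at distance at most $r$ from the segment $[a-\frac i2,a+\frac i2]$. Its boundary consists of a semicircle in $\Sigma_0$, two vertical segments in $\Sigma_1$ and a semicircle in $\Sigma_2$. We parametrize these arcs by $\tau\in[0,1]$:

$$z_0=a-\tfrac i2-re^{i\pi\tau},\qquad z_\pm=a\pm\big(r+i(\tfrac12-\tau)\big),\qquad z_2=a+\tfrac i2+re^{i\pi\tau}.$$

When $\partial D(a,r)\subset\{|z|>R_0\}$, define

$$\gamma_{a,r}=\big(w_0(z_0),\,w_1(z_-),\,w_1(z_+),\,w_2(z_2)\big),\qquad \ell(a,r)=\int_{\partial D(a,r)}\rho .$$

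Boundary integrals are taken with respect to arc length. For $r=0$ the segment is counted twice.

At $\tau=0$ we have $z_0=z_-$ and $z_+=z_2$. At $\tau=1$ we have $z_0=z_+$ and $z_-=z_2$. So the seam conditions say that $\gamma_{a,r}$ is a path from $\Lambda$ to $\Lambda'$. Its length is at most $\ell(a,r)$.

**Lemma 3.**

*(i) Suppose $D(a,r_1)\subset\{|z|>R_0\}$ and $\ell(a,r)<\delta$ for all $r\in[0,r_1]$. Then*

$$E(D(a,r))\le\Big(\frac{1+r}{1+r_1}\Big)^{2\alpha}E(D(a,r_1))\qquad\text{for } r\in[0,r_1].$$

*(ii) If $\ell(0,r)\to0$ as $r\to\infty$, then $E(\mathbb C\setminus D(0,r))=O(r^{-2\alpha})$.*

*Proof.* On an interval where $\ell(a,r)<\delta$, put $A(r)=\mathcal A(\gamma_{a,r})$. As functions of $(r,\tau)$, the maps $z_0,z_2$ have Jacobian $\pi r$, and the maps $z_\pm$ have Jacobian $-1$. These signs match the signs in $\Omega$, so Lemma 2(b) gives

$$A'(r)=\int_{\partial D(a,r)}\rho^2 .$$

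Thus the increment of $A$ between two radii is the energy between the two stadium boundaries. By Lemma 2(a) and Cauchy–Schwarz,

$$|A(r)|\le c\,\ell(a,r)^2\le c\,(2+2\pi r)A'(r)\le\frac{1+r}{2\alpha}A'(r).\tag{1}$$

In case (i), Lemma 2(c) gives $A(0)=0$, so $A(r)=E(D(a,r))$. By (1), the function $(1+r)^{-2\alpha}A(r)$ is nondecreasing.

In case (ii), Lemma 2(a) gives $A(r)\to0$, so $-A(r)=E(\mathbb C\setminus D(0,r))$ for large $r$. By (1), the function $-(1+r)^{2\alpha}A(r)$ is nonincreasing. ∎

## 4. All distant loops are short

For $z=s+it$, let $B_z$ be the open disc with centre $z$ and radius $(1+|t|)/4$.

**Lemma 4.** *There are $\hbar,C_0>0$ such that, if $B_z\subset\{|\zeta|>R_0\}$ and $E(B_z)<\hbar$, then*

$$\rho(z)\le \frac{C_0\,E(B_z)^{1/2}}{1+|t|}.$$

*Proof.* Let $z'$ be a seam point nearest to $z$.

If $|z-z'|\ge\frac1{16}$, then $1+|t|\le|z-z'|+\frac32\le25|z-z'|$. So the disc of radius $(1+|t|)/25$ about $z$ lies in $B_z$ and in a single patch. Apply the mean value inequality on that disc.

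If $|z-z'|<\frac1{16}$, then $1+|t|<2$. Say $z'\in\Sigma_j\cap\Sigma_{j+1}$, and consider

$$\zeta\mapsto\big(w_j(z'+\bar\zeta),\,w_{j+1}(z'+\zeta)\big)$$

on the upper half-disc of radius $\frac18$. This map is $(-J_j)\oplus J_{j+1}$-holomorphic and has energy at most $E(B_z)$. Its boundary values lie on $L_{j,j+1}$, which is totally real by tameness. Apply the mean value inequality on the half-disc. ∎

For $R>R_0$, put $\varepsilon(R)=E(\{|z|\ge R\})^{1/2}$. Since the energy is finite, $\varepsilon(R)\to0$. Call the stadium $D(a,r)$ *$R$-distant* if

$$|z|\ge R+\tfrac12(1+r)\qquad\text{for all } z\in\partial D(a,r).$$

This is a condition on the boundary only, so the stadium may contain the origin. Put

$$I=\int_0^\pi(\sin\theta)^{\alpha-1}\,d\theta<\infty,\qquad C_1=32\,C_0(1+I).$$

**Proposition 5.** *Let $R>R_0$ be so large that $\varepsilon=\varepsilon(R)$ satisfies $\varepsilon^2<\hbar$ and $C_1\varepsilon<\delta$. Then every $R$-distant stadium $D(a,r)$ satisfies*

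$$\rho(z)\le16\,C_0\,\varepsilon\,(1+r)^{-\alpha}(1+|t|)^{\alpha-1}\qquad\text{for } z=s+it\in\partial D(a,r),\tag{2}$$

$$\ell(a,r)\le C_1\varepsilon .\tag{3}$$

*Proof.* First, (2) implies (3). On each vertical side, the function $(1+r)^{-\alpha}(1+|t|)^{\alpha-1}$ is at most $1$. On each semicircle we have $1+|t|\ge r\sin\theta$, where $\theta=\pi\tau$, so the integral of that function is at most $(1+r)^{-\alpha}r^\alpha I\le I$.

We now prove (2), and with it (3), for all $R$-distant stadiums with $1+r\le8^k$, by induction on $k\ge0$. Fix such a stadium and a point $z=s+it$ on its boundary. Write

$$m=1+r,\qquad h=1+|t|.$$

Since $h\le r+\frac32\le2m$, the disc $B_z$ has radius at most $m/2$. It therefore lies in $\{|\zeta|\ge R\}$, and $E(B_z)\le\varepsilon^2<\hbar$. By Lemma 4, it suffices to prove

$$E(B_z)\le(16h/m)^{2\alpha}\,\varepsilon^2 .\tag{4}$$

If $h\ge m/16$, this is immediate. That covers the base case $k=0$.

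Suppose $h<m/16$. Define radii $0<r_0<r_1$ by $1+r_0=2h$ and $1+r_1=m/8$, and consider the stadiums centred at $s$. Every point of $B_z$ is within $|t|+h/4\le r_0$ of $s$, so

$$B_z\subset D(s,r_0)\subset D(s,r_1).$$

Every point of $D(s,r_1)$ is within $r_1+\frac12+|t|<m/4$ of $z$. Since $|z|\ge R+m/2$, it follows that

$$D(s,r_1)\subset\{|\zeta|\ge R+m/4\}.$$

Hence every $D(s,r')$ with $0\le r'\le r_1$ is $R$-distant, and it has $1+r'\le m/8\le8^{k-1}$. By the induction hypothesis, $\ell(s,r')\le C_1\varepsilon<\delta$ for all these $r'$. Lemma 3(i) now gives

$$E(B_z)\le E(D(s,r_0))\le\Big(\frac{2h}{m/8}\Big)^{2\alpha}E(D(s,r_1))\le(16h/m)^{2\alpha}\varepsilon^2 .$$

This is (4). ∎

## 5. Proof of the Theorem

**Decay.** On $\partial D(0,r)$ we have $|z|\ge r$, so $D(0,r)$ is $R$-distant for $R=(r-1)/2$. For large $r$, estimate (3) gives

$$\ell(0,r)\le C_1\,\varepsilon\big(\tfrac{r-1}2\big)\longrightarrow0 .$$

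Since $D(0,R-1)\subset\{|z|<R\}$, Lemma 3(ii) shows that $\varepsilon(R)=O(R^{-\alpha})$. Substituting this into (3) and (2), we obtain

$$\ell(0,r)=O(r^{-\alpha}),\qquad \rho\big(\pm i(r+\tfrac12)\big)=O(r^{-1-\alpha}).\tag{5}$$

**The outer patches.** Integrate the second bound in (5) along the imaginary axis. This shows that $w_2(i(r+\frac12))$ converges to a point $p_2$, with error $O(r^{-\alpha})$.

Any $z\in\Sigma_2$ lies on the upper semicircle of $\partial D(0,r)$ for $r=|z-\frac i2|$. That semicircle contains $i(r+\frac12)$, and by (5) its image has length $O(r^{-\alpha})$. Hence $\operatorname{dist}(w_2(z),p_2)=O(|z|^{-\alpha})$. The same argument gives $p_0$ and the estimate for $w_0$.

**The middle patch.** Put $p=(p_0,p_2)$. By (5) and Lemma 1, the whole path $\gamma_{0,r}$ lies within $O(r^{-\alpha})$ of a point $(x_0,x_-,x_+,x_2)\in K$ that depends on $r$. The points $y_\pm=(x_0,x_\pm,x_2)\in L$ then satisfy $\operatorname{dist}(\operatorname{pr}(y_\pm),p)=O(r^{-\alpha})$. In particular, $p$ lies in the compact set $\operatorname{pr}(L)$.

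Because $\operatorname{pr}$ is an immersion of a compact manifold, the fibre $\operatorname{pr}^{-1}(p)=\{p_0\}\times Q\times\{p_2\}$ is finite. For the same reason,

$$\operatorname{dist}(y,\operatorname{pr}^{-1}(p))\le C\operatorname{dist}(\operatorname{pr}(y),p)$$

for all $y\in L$ with $\operatorname{pr}(y)$ near $p$. Applying this to $y_\pm$ gives

$$\operatorname{dist}(w_1(\pm r+it),Q)=O(r^{-\alpha})\qquad\text{uniformly for }|t|\le\tfrac12 .$$

The set $Q$ is finite and each end of the strip is connected. So, far out on each end, the point of $Q$ nearest to $w_1(z)$ is a constant $p_1^\pm$. This proves the Theorem. ∎

## 6. More seams

Let $n\ge2$ and place seams at heights $-\frac12=t_1<\dots<t_n=\frac12$. Let the patches map to closed symplectic manifolds $M_0,\dots,M_n$ with tame almost complex structures. Impose compact Lagrangian seam conditions $L_{j-1,j}\subset M_{j-1}^-\times M_j$.

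Assume that the iterated fibre product $L\subset M_0\times\dots\times M_n$ is cut out transversely. Assume also that its projection to $M_0\times M_n$ is an immersion whose local branches intersect cleanly.

*Then, for any finite energy holomorphic quilt defined outside a compact set, $w_0$ and $w_n$ converge at infinity, and each intermediate $w_j$ converges at both ends of its strip. All errors are $O(|z|^{-\alpha})$ for some $\alpha>0$ independent of the quilt and of the heights $t_j$.*

The proof needs two changes.

First, take $P=M_0\times M_1^2\times\dots\times M_{n-1}^2\times M_n$, with the form $(-1)^j\omega_j$ on each copy of $M_j$. Let $\sigma$ exchange the two copies of every intermediate factor. The seams cut $\partial D(a,r)$ into $2n$ arcs, one for each factor of $P$. Parametrize the arcs in the $j$-th patch at constant speed, counterclockwise for even $j$ and clockwise for odd $j$.

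On each seam, one crossing point is then the common start of two arcs, and the other is the common end of two arcs. So $\gamma_{a,r}$ runs from $\Lambda$ to $\sigma\Lambda$, where $\Lambda$ is the product of all the $L_{j-1,j}$, placed in the corresponding factors. As before, $\Lambda\cap\sigma\Lambda$ consists of the pairs of points of $L$ with the same projection.

Second, in the proof of Lemma 4, multiply the threshold $\frac1{16}$ and the two radii by the smallest strip width. This changes only $C_0$.

The rest of §§2–5 applies unchanged, with $M_1\times\dots\times M_{n-1}$ in place of $M_1$ in Lemma 1 and in the last step of §5.
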